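\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inextensible strings with prescribed energy]{Weak solutions with prescribed energy for inextensible string equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inextensible string with one fixed and one free end. For every initial datum of finite energy we construct global weak solutions with non-negative integrable tension whose energy is any prescribed continuous function staying above a threshold $E_*$. The threshold is the initial energy, less the loss in an initial impact when one is unavoidable. In particular, the energy can be constant for $t>0$ at any level above $E_*$, or it can leave $E_*$ arbitrarily slowly. The result is sharp: there are smooth data for which no weak solution has energy at most $E_*$.
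\end{abstract}

\maketitle

\section{Introduction}

A string of unit length and density that bends freely but cannot stretch obeys
\begin{equation}\label{e:pde}
\eta_{tt}=(\sigma\eta_s)_s+g,\qquad |\eta_s|=1,\qquad \sigma\ge0 .
\end{equation}
Here $\eta(t,s)\in\R^d$ is the position of the material point $s\in[0,1]$, $\sigma$ is the tension and $g\in\R^d$ is the gravity. We impose the initial and ``whip'' boundary conditions
\begin{equation}\label{e:ibc}
\eta(0,\cdot)=\alpha,\quad \eta_t(0,\cdot)=\beta,\qquad \sigma(t,0)=0,\quad \eta(t,1)=0 .
\end{equation}
Smooth solutions conserve the energy
\begin{equation}\label{e:energy}
E_\eta(t)=\int_0^1\Big(\frac12|\eta_t|^2-g\cdot\eta\Big)\,ds .
\end{equation}

The classical theory of this problem is local in time. Reeken \cite{Re} treated an infinite string close to the vertical, and Preston \cite{Pr} a finite string without gravity. Iguchi and Takayama proved local well-posedness for the hanging string under a stability condition \cite{IT1}, and for the closed string \cite{IT2}. For arbitrary data, \c Seng\"ul and Vorotnikov \cite[Theorem 5.1]{SV} showed that a global generalized Young measure solution exists whenever $\alpha$ is $1$-Lipschitz, $\alpha(1)=0$ and $\beta\in L^2$. Their solutions may carry oscillation and concentration measures, and their admissibility condition bounds the space-time integral of the energy and the tension by a constant depending on the data. A related problem with a gradient constraint and viscosity is studied in \cite{RS}.

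For the incompressible Euler equations, with which \eqref{e:pde} is often compared, weak solutions exist for all $L^2$ data \cite{Wi}. The energy inequality was first achieved for special data \cite{DS}, then for a dense set \cite{SW}, and recently for all data \cite{Eu}. We ask the corresponding question for strings: \emph{which energies can a weak solution have?}

Our answer is Theorem \ref{t:main}. To every datum allowed in \cite{SV} we attach a number $E_*$. It is the initial energy, unless the initial velocity would stretch the string; in that case it is the energy left after an inelastic impact at $t=0$. Let $E$ be any continuous function with $\inf_{t\ge t_0}E(t)>E_*$ for every $t_0>0$. Then there is a global weak solution with $|\eta_s|=1$, $0\le\sigma\in L^1_{loc}$ and
\[E_\eta(t)=E(t)\quad\text{for a.e. }t>0 .\]
If $E(0)=E_*$, the velocity is strongly continuous at $t=0+$.

The excess over $E_*$ can be as small as we like, but it cannot be removed. Proposition \ref{p:sharp} gives smooth data for which no weak solution satisfies $E_\eta\le E_*$, even for a short time. Thus the literal analogue of \cite{Eu} is false for \eqref{e:pde}. These data are compressive, that is, $\alpha_s\cdot\beta_s<0$. We do not settle whether the energy inequality can always be achieved for data with $|\alpha_s|=1$ and $\alpha_s\cdot\beta_s=0$, or in a model where the string may become slack.

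The main obstacle is that the balance of angular momentum survives weak limits. A limit of strings may be slack, but its contact force remains parallel to $\eta_s$. This nonlinear constraint is destroyed by mollification, and it must be restored exactly, at a small cost in energy at every time. We restore it inside thin layers where the string is bunched up. This reduces to a word problem in a nilpotent group.

Several ideas are borrowed. The group is a central product, and our computation in it is the one behind the quadratic isoperimetric inequalities of \cite{Al,OS,Yo}. Extension into such groups by filling Whitney cells appears in \cite{WY}. Convex integration under a nonlinear constraint was developed in \cite{MS}. Our last step is a standard laminate iteration (cf.\ \cite{KK} for one-dimensional elastodynamics), with the energy prescribed in the spirit of \cite{DS}.

The plan is as follows. Section 2 contains the weak formulation and the algebra of angular momentum. In Section 3 we use a chain of plastic links to construct a slack motion with nearly optimal energy and a pointwise bound on the tension. In Section 4 we make this motion locally straight almost everywhere. In Section 5 we fold the straight pieces, prove the main theorem and its optimality, and discuss examples.

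\section{Preliminaries}

\subsection{Some conventions}

The dimension $d\ge1$ is arbitrary, and $e_1,\dots,e_d$ is the standard basis. We put $\Omega=(0,\infty)\times(0,1)$ and $a\wedge b=a\otimes b-b\otimes a$. The scalar product and norm of $L^2(0,1)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The uncentred maximal operator $\cM$ on $(0,1)$ is bounded on $L^2$ and of weak type $(1,1)$. On intervals of length at least one we use Landau's inequality
\[\|u'\|_\infty\le C\big(\|u\|_\infty+\|u\|_\infty^{1/2}\|u''\|_\infty^{1/2}\big).\]
In Section 4 the constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $d$, unless stated otherwise.

\subsection{Weak setting of the problem}

Let $\cL$ be the set of $1$-Lipschitz maps $\alpha:[0,1]\to\R^d$ with $\alpha(1)=0$. It is closed and convex in $L^2$. For $\alpha\in\cL$ let $T(\alpha)$ be the $L^2$-closure of the cone $\{r(\xi-\alpha):r\ge0,\ \xi\in\cL\}$. For $\beta\in L^2$ let $\beta_*$ be the nearest point of $T(\alpha)$ to $\beta$, and put
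\[E_*=\frac12\|\beta_*\|^2-\int_0^1g\cdot\alpha\,ds .\]

\begin{defn}\label{d:weak}
A pair $(\eta,\sigma)$ is a \emph{weak solution} of \eqref{e:pde}, \eqref{e:ibc} if the following hold.

(i) $\eta\in W^{1,\infty}_{loc}([0,\infty);L^2)$, $\eta(0)=\alpha$, $\eta(t)\in\cL$ for all $t$, and $|\eta_s|=1$ a.e.\ in $\Omega$.

(ii) $\sigma\ge0$ and $\sigma\in L^1((0,T)\times(0,1))$ for all $T$.

(iii) There is $P\in L^1(0,1;\R^d)$ with $|P|=P\cdot\alpha_s$ such that
\begin{equation}\label{e:weak}
\int_\Omega(\eta_t\cdot\varphi_t-\sigma\eta_s\cdot\varphi_s+g\cdot\varphi)+\int_0^1(\beta\cdot\varphi-P\cdot\varphi_s)\big|_{t=0}\,ds=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times[0,1];\R^d)$ with $\varphi(t,1)=0$.
\end{defn}

We call $P$ the \emph{initial impulse}. It is a non-negative multiple of $\alpha_s$, supported where $|\alpha_s|=1$. If $P=0$, then \eqref{e:weak} is the usual weak formulation.

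We always take the weakly continuous representative of $\eta_t$ for $t>0$. By reflection and mollification one may use test functions with the regularity of $\eta$. With $\kappa=\sigma\eta_s$ this gives the virial identity
\begin{equation}\label{e:virial}
\int_t^{t'}\!\!\int_0^1\kappa\cdot\eta_s=\int_t^{t'}\!\!\int_0^1\big(|\eta_t|^2+g\cdot\eta\big)-\langle\eta,\eta_t\rangle\Big|_t^{t'} .
\end{equation}

\begin{lem}\label{l:impulse}
The function $P_*(s)=\int_0^s(\beta_*-\beta)$ satisfies $|P_*|=P_*\cdot\alpha_s$. Every weak solution has $\liminf_{t\downarrow0}E_\eta(t)\ge E_*$, and its initial impulse can vanish only if $\beta\in T(\alpha)$.
\end{lem}

\begin{proof}
Let $P\in H^1$ with $P(0)=0$. For $\xi\in\cL$ we have $\langle-P_s,\xi-\alpha\rangle=\int P\cdot(\xi_s-\alpha_s)$. Hence $-P_s$ lies in the polar cone $T(\alpha)^\circ$ if and only if $|P|=P\cdot\alpha_s$. By Moreau's decomposition \cite{Mo}, $\beta-\beta_*$ is the nearest point of $T(\alpha)^\circ$ to $\beta$. This proves the first claim.

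For a weak solution, \eqref{e:weak} shows that $\eta_t(t)$ has a weak limit $\beta^+$ as $t\downarrow0$, and that $P=\int_0^s(\beta^+-\beta)$. So $\beta-\beta^+\in T(\alpha)^\circ$, whence $\|\beta^+\|\ge\|\beta_*\|$. Finally, $\beta^+$ is the weak limit of $(\eta(t)-\alpha)/t$, so $\beta^+\in T(\alpha)$.
\end{proof}

\subsection{Change of variables}

The \emph{potential} of $\eta$ is
\[\Phi(t,s)=\int_0^s\eta(t,x)\,dx-\tfrac12gst^2 .\]
For any function $\Phi$ we write
\[\tau=\Phi_{ss},\qquad v=\Phi_{st},\qquad\kappa=\Phi_{tt} .\]
For a potential, $\tau=\eta_s$ and $v=\eta_t-gt$. The equation $\eta_{tt}=\kappa_s+g$, with zero force at $s=0$, then holds automatically. Moreover,
\begin{equation}\label{e:EPhi}
E_\eta(t)=\frac12\int_0^1|v|^2\,ds+g\cdot(t\Phi_t-\Phi)(t,1).
\end{equation}
So we seek $\Phi$ with $|\tau|=1$ and $\kappa=|\kappa|\tau$.

We call $\Phi$ a \emph{relaxed motion} if $v\in L^2_{loc}$, $\kappa\in L^1_{loc}$, $|\tau|\le1$ and $\tau\wedge\kappa=0$ a.e. We assign to it the density
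\[W(\Phi)=|v|^2+|\kappa|-\kappa\cdot\tau\ \ge\ |v|^2 .\]

Polynomials $b_0+b_1t+b_2s+b_3ts$, scalar or vector, are called \emph{bilinear}. We say that $\Phi$ is \emph{flat} near a point if it equals $B+ue$ there, with $B$ bilinear, $e$ a constant unit vector and $u$ a smooth scalar function. We call $\Phi$ \emph{a.e.\ flat} if it is flat near almost every point. This implies $\tau\wedge\kappa=0$ a.e.

\subsection{Angular momentum and frames}

Consider the matrix-valued one-form $\vartheta(\Phi)=\Phi_t\wedge d\Phi_s$. For smooth $\Phi$ we have $d\vartheta(\Phi)=(\kappa\wedge\tau)\,dt\,ds$. By mollification, $\vartheta(\Phi)$ is closed for every relaxed motion.

A \emph{pair} is $X=(\Phi,\Psi)$, where $\Psi$ takes values in the antisymmetric matrices. Its \emph{defect} is $\mu(X)=d\Psi-\vartheta(\Phi)$, and $X$ is \emph{exact} if $\mu(X)=0$. Thus a relaxed motion on a rectangle is the first component of an exact pair.

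For bilinear $B$ put $\omega(B,\Phi)=B_t\wedge\Phi_s+\Phi\wedge B_{st}$. Direct differentiation gives
\[\vartheta(B+\Phi)=\vartheta(B)+\vartheta(\Phi)+d\omega(B,\Phi).\]
An exact pair $(B,Z)$ with $B$ bilinear is called a \emph{frame}; its component $Z$ is affine. The formula
\begin{equation}\label{e:action}
(B,Z)(\Phi,\Psi)=\big(B+\Phi,\ Z+\Psi+\omega(B,\Phi)\big)
\end{equation}
makes the frames a group $\cG$, which acts on pairs and preserves the defect. The frames $(0,Z)$, with $Z$ constant, are central.

For scalar $u$ the pair $(ue,0)$ is exact, and $(be,0)(ue,0)=((b+u)e,0)$ for scalar bilinear $b$. The commutator of $(be,0)$ and $(b'e',0)$ is $(0,q(b,b')\,e\wedge e')$, where
\[q(b,b')=b_1b_2'+b_2b_1'-b_0b_3'-b_3b_0' .\]
The symmetric form $q$ has signature $(2,2)$.

Let $R=J\times I$ be a rectangle of height $h=|J|$ and width $w=|I|$. By \emph{$R$-coordinates} we mean that $R$ is mapped onto $[0,1]^2$ by translating and dilating the two variables, and that $(\Phi,\Psi)$ is replaced by $(\Phi/w^2,h\Psi/w^3)$. This multiplies $\tau,v,\kappa$ by $1$, $h/w$, $(h/w)^2$. It respects $\vartheta$ and \eqref{e:action}, and so does the scaling $(\Phi,\Psi)\mapsto(\varepsilon\Phi,\varepsilon^2\Psi)$.

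\section{Uniform bounds for the approximate problem}

This section is devoted to the following statement.

\begin{prop}\label{p:slack}
Let $\alpha\in\cL$ and $\beta\in T(\alpha)$. Let $\theta:(0,\infty)\to(0,1]$ be non-decreasing with $\theta(0+)=0$. There is $\eta\in W^{1,\infty}_{loc}([0,\infty);L^2)$ with values in $\cL$, with $\eta(0)=\alpha$ and $\eta_t(t)\rightharpoonup\beta$ as $t\downarrow0$, whose potential $\Phi$ is a relaxed motion satisfying
\begin{equation}\label{e:slackE}
\frac12\int_0^1W(\Phi)\,ds+g\cdot(t\Phi_t-\Phi)(t,1)\le E_*+\frac{\theta(t)}2\quad\text{for a.e. }t .
\end{equation}
Moreover, for each compact interval $J\subset(0,\infty)$ there are $\delta>0$ and $c\in L^2(0,1)$ such that
\begin{equation}\label{e:slack}
|\tau|\le1-\delta,\qquad|\kappa|\le c(s)^2\qquad\text{a.e. in }J\times(0,1).
\end{equation}
\end{prop}

\subsection{A chain of plastic links}

Fix a large $n$. The unknowns are points $\eta_0,\dots,\eta_{n-1}$, with $\eta_n=0$, and plastic elongations $\pi_1,\dots,\pi_n$. Put $\tau_j=n(\eta_j-\eta_{j-1})$, and let $\av$ denote $n^{-1}\sum_j$.

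Let $\varepsilon_0>0$ be small, and set
\[a_0(t)=\varepsilon_0\int_0^{\min(t,1)}\theta,\qquad a=(a_0+1/n)^2 .\]
The stored energy is
\[\mathcal V=\min_{0<x\le1/2}\Big\{a\log\frac1x+\frac n2\av\big(|\tau_j|-1+x-\pi_j\big)_+^2\Big\}\ \ge0 .\]
The minimizer $x$ is unique and depends on $(a,\eta,\pi)$ in a locally Lipschitz way. Define
\[\sigma_j=n(|\tau_j|-1+x-\pi_j)_+,\qquad\kappa_j=\sigma_j\frac{\tau_j}{|\tau_j|},\qquad\kappa_0=0,\qquad\Sigma=\av\sigma_j .\]
Either $x\Sigma=a$, or $x=\frac12$ and $\Sigma\le2a$. Since the $\pi_j$ will be non-negative,
\begin{equation}\label{e:x}
x\Sigma\le a,\qquad\frac1x\le2+\frac\Sigma a,\qquad|\tau_j|\ge1-x\ge\frac12\ \text{ if }\sigma_j>0 .
\end{equation}

Given piecewise constant yield stresses $Y_j(t)\in[0,\infty]$, we solve
\begin{equation}\label{e:chain}
\ddot\eta_j=n(\kappa_{j+1}-\kappa_j)+g,\qquad\dot\pi_j=n(\sigma_j-Y_j)_+ .
\end{equation}
Initially $\eta_j=\alpha(j/n)$, $\pi_j=0$, and $\dot\eta_j$ is the mean of $\beta$ over $(j/n,(j+1)/n)$. The right-hand sides are locally Lipschitz in the unknowns.

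\subsection{Uniform energy estimates}

Let $\mathcal E=\av(\frac12|\dot\eta_j|^2-g\cdot\eta_j)+\mathcal V$. Summation by parts gives
\begin{align}
\dot{\mathcal E}&=\dot a\log\frac1x-\av\sigma_j\dot\pi_j,\label{e:dE}\\
\frac d{dt}\av\eta_j\cdot\dot\eta_j&=\av\big(|\dot\eta_j|^2+g\cdot\eta_j-\sigma_j|\tau_j|\big).\label{e:dvir}
\end{align}
The trial value $x=1/n$ shows that $\mathcal E(0)\le E_*+o(1)$ as $n\to\infty$.

As long as $t\le1$ and $\mathcal E\le E_*+1$, Gr\"onwall's lemma bounds $\av(|\eta_j|^2+|\dot\eta_j|^2)$. Then \eqref{e:x} and \eqref{e:dvir} give $\int_0^t\Sigma\le C'$, where $C'$ depends only on the data. Since $\log(2+y)\le1+\sqrt y$ and $\dot a=2\dot a_0\sqrt a$,
\[\int_0^t\dot a\log\frac1x\le a(t)+2\varepsilon_0\theta(t)\sqrt{C'} .\]
Fix $\varepsilon_0$ so small that the right-hand side is at most $\theta(t)/4+o(1)$. Then the bound $\mathcal E\le E_*+1$ persists. Since $\dot a=0$ for $t>1$, we obtain for all $t$
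\begin{equation}\label{e:En}
\mathcal E(t)+\int_0^t\av\sigma_j\dot\pi_j\le E_*+\frac{\theta(t)}4+o(1).
\end{equation}
Hence the solution is global. On every $[0,T]$ the kinetic energy, $\mathcal V$, $\int\Sigma$ and $\int\av\sigma_j\dot\pi_j$ are bounded independently of $n$ and $Y$.

Suppose that all $\pi_j\le1$. Then $|\eta_j|\le\av|\tau_i|\le2+(2\mathcal V/n)^{1/2}$. So \eqref{e:En} gives $\mathcal V\le C''$, with $C''$ depending only on the data, and therefore
\begin{equation}\label{e:x0}
x(t)\ge x_0(t):=\exp\big(-C''/a_0(t)^2\big).
\end{equation}
The function $x_0$ is positive and non-decreasing for $t>0$.

\subsection{Estimate for the tension}

Put $J_k=[2^k,2^{k+1})$ and $\delta_k=2^{-|k|}x_0(2^k)/8$ for $k\in\mathbb Z$. We take $Y_j=\infty$ outside the intervals $J_k$ with $|k|\le n$. On these intervals we choose constant vectors $Y$ successively, by a fixed point argument.

The increment $\rho_j(Y)$ of $\pi_j$ over $J_k$ depends continuously on $Y\in[0,\infty)^n$. Since $Y_j\dot\pi_j\le\sigma_j\dot\pi_j$, we have $\av Y_j\rho_j\le C_k$, with $C_k$ independent of $n$. Take $\bar Y>nC_k/\delta_k$. By Brouwer's theorem the map
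\[Y_j\mapsto\min\big\{\bar Y,\ (Y_j+\rho_j(Y)-\delta_k)_+\big\}\]
has a fixed point in $[0,\bar Y]^n$. No coordinate of it equals $\bar Y$, because $Y_j=\bar Y$ forces $\rho_j<\delta_k$. Thus $\rho_j\le\delta_k$ for all $j$, with equality if $Y_j>0$. It follows that
\begin{equation}\label{e:Y}
\av Y_j\le\frac{C_k}{\delta_k},\qquad\int_{J_k}\av(\sigma_j-Y_j)_+\,dt\le\frac1n .
\end{equation}
Summing the $\delta_k$ gives $\pi_j(t)\le x_0(t)/2$. Hence \eqref{e:x0} applies, and
\begin{equation}\label{e:taun}
|\tau_j|\le1-\frac{x_0}2+\frac{\sigma_j}n,\qquad\av\Big(\frac{\sigma_j}n\Big)^2\le\frac{2C''}n .
\end{equation}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{p:slack}]
The piecewise linear interpolants of $\eta_j$ are bounded in $L^\infty H^1\cap W^{1,\infty}L^2$ on bounded time intervals. Along a subsequence they converge locally uniformly to some $\eta$, and so do the piecewise constant interpolants. By \eqref{e:taun}, $|\eta_s|\le1-x_0/2$. Let $\Phi$ be the potential of $\eta$.

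The piecewise linear interpolant of $\kappa_j$ is exactly the second time derivative of the potential of the piecewise constant interpolant of $\eta_j$. So it converges weakly-$*$ in measures to $\kappa=\Phi_{tt}$ on $(0,\infty)\times[0,1]$.

By \eqref{e:Y}, for each compact $J\subset(0,\infty)$ there is a finite measure $Y(ds)$ with $|\kappa|\le dt\otimes Y$ on $J\times[0,1]$. Thus
\[|\Phi_t(t',s)-\Phi_t(t,s)|\,ds\le|t'-t|\,Y(ds).\]
The left-hand side is absolutely continuous, so we may replace $Y$ by its absolutely continuous part $c^2ds$. This proves \eqref{e:slack}. The bound on $\int\Sigma$ shows that $\kappa$ is integrable up to $t=0$.

Let $\varphi\in C_c^\infty((0,\infty)\times[0,1])$ be scalar and put $\varphi_j=\varphi(t,j/n)$. Take the tensor product of $\varphi_j\eta_j$ with the first equation in \eqref{e:chain}, and sum and integrate by parts. Do the same with $\varphi\eta$ in the limit equation. The terms containing an undifferentiated $\eta_j$ converge, by uniform convergence. Therefore
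\begin{equation}\label{e:divcurl}
\int\av\varphi_j(\dot\eta_j\otimes\dot\eta_j-\tau_j\otimes\kappa_j)\,dt\ \longrightarrow\ \int_\Omega\varphi\,(\eta_t\otimes\eta_t-\tau\otimes\kappa).
\end{equation}
The left-hand side is a symmetric matrix, so $\tau\wedge\kappa=0$. Now take $\varphi=\varphi(t)\ge0$. The trace of \eqref{e:divcurl} and lower semicontinuity of the total variation give
\[\int_\Omega\varphi\big(|\eta_t|^2+|\kappa|-\kappa\cdot\tau\big)\le\liminf\int\varphi\av\big(|\dot\eta_j|^2+\sigma_j(1-|\tau_j|)\big)\,dt .\]
By \eqref{e:x}, $\av\sigma_j(1-|\tau_j|)\le a$. Together with \eqref{e:En} and \eqref{e:EPhi} this yields \eqref{e:slackE}.

It remains to identify the weak limit $\beta^+$ of $\eta_t(t)$ as $t\downarrow0$. It exists because $\kappa$ is integrable. For $\xi\in\cL$, \eqref{e:chain} and \eqref{e:dvir} give
\[\av\big(\dot\eta_j(t)-\dot\eta_j(0)-gt\big)\cdot\xi(j/n)\ge-\int_0^t\Sigma\ge\av\eta_j\cdot\dot\eta_j\Big|_0^t-Ct .\]
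Letting $n\to\infty$ and then $t\downarrow0$, we find $\langle\beta^+-\beta,\xi-\alpha\rangle\ge0$. Since $\beta\in T(\alpha)$, it follows that $\langle\beta^+-\beta,\beta\rangle\ge0$. But $\|\beta^+\|\le\|\beta\|$ by \eqref{e:slackE}. Hence $\beta^+=\beta$.
\end{proof}

\section{Flattening of relaxed motions}

\subsection{Filling a square}

A \emph{letter} is a function $be_i$ with $b$ scalar and bilinear. A \emph{word} is a finite sequence $b^1e_{i_1},\dots,b^ke_{i_k}$ of letters. Its \emph{value} is the product of the frames $(b^je_{i_j},0)$. Every frame is the value of a word, because commutators generate all frames $(0,Z)$.

Suppose that a word has trivial value; in particular $\sum b^je_{i_j}=0$. Go once around the boundary of $Q=[0,1]^2$, starting from a corner, and choose $k$ successive disjoint closed arcs avoiding the corners. Let $\chi_j$ be a smooth function of arclength that passes from $0$ to $1$ on the $j$th arc. Extend it to be constant in the normal direction. Then $\sum\chi_jb^je_{i_j}$ is a smooth function near $\partial Q$.

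\begin{lem}\label{l:fill}
This function coincides near $\partial Q$ with an a.e.\ flat function in $W^{2,\infty}(Q)$.
\end{lem}

\begin{proof}
Consider the following moves on words, and their inverses.

(a) Replace consecutive letters $be_i,b'e_i$ by $(b+b')e_i$, or delete a zero letter.

(b) Swap consecutive letters $be_i,b'e_j$ if $q(b,b')=0$ and $q(b,b)q(b',b')<0$.

\emph{Step 1. The moves can be realized.} Take coordinates $(\rho,y)$, $y\in\R/\mathbb Z$, on a smooth annulus running just inside $\partial Q$. Say that a function \emph{displays} the word on a circle $\rho=\rho_0$ if it equals $\sum u_je_{i_j}$ near that circle. Here, for some successive disjoint closed intervals $I_j\subset(0,1)$, we require $u_j=0$ for $y$ before $I_j$ and $u_j=b^j$ for $y$ after $I_j$. We also require $u_j$ to lie in $W^{2,\infty}$ and to be smooth near a.e.\ point.

Such a function is a.e.\ flat, since locally at most one $u_j$ is not bilinear. Two displays of the same word can be joined across any annulus by an a.e.\ flat function: interpolate the $u_j$ with cutoffs in $\rho$, and slide the intervals. This also realizes (a), since $u_j+u_{j+1}$ displays the merged letter.

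For (b), write $b=(1,t)M(1,s)^T$ and $b'=(1,t)M'(1,s)^T$. The hypothesis says that $M$ is invertible and that $M^{-1}M'$ has zero trace and negative determinant. Diagonalizing this matrix, we get
\[b=p_1r_1+p_2r_2,\qquad b'=\lambda(p_1r_1-p_2r_2),\]
with $\lambda\ne0$, independent affine functions $p_1(t),p_2(t)$, and independent affine functions $r_1(s),r_2(s)$. Near a point $z_0$ where $\varpi=p_2r_1\ne0$, the functions $T=p_1/p_2$ and $S=r_2/r_1$ are coordinates, and
\[b=\varpi(T+S),\qquad b'=\lambda\varpi(T-S).\]

Let the two letters travel across the annulus along two curves which exchange their order by crossing once, transversally, at such a point $z_0$. After a diffeomorphism supported in a small disc, the curves are level lines of $T+S$ and $T-S$ near $z_0$. Let $u$ pass from $0$ to $b$ in a thin neighbourhood of the first curve, and let $u'$ pass from $0$ to $b'$ in a thin neighbourhood of the second. Near $z_0$ we take
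\[u=\varpi A_1(T+S),\qquad u'=\lambda\varpi A_2(T-S).\]
Each $A_l$ is $C^1$ and piecewise quadratic, vanishes on one side of a short interval, and equals the identity on the other side. The two neighbourhoods overlap only near $z_0$.

The functions $\varpi$, $\varpi T$, $\varpi S$ and $\varpi TS$ are bilinear. Hence on each piece of the overlap, $ue_i+u'e_j$ is a bilinear function plus $\varpi(T^2+S^2)$ times a constant vector. So it is flat there, and (b) is realized.

\emph{Step 2. The moves reduce the word to the empty one.} Words modulo the moves form a group $\Gamma$, and the value is a homomorphism $\Gamma\to\cG$. We show that it is injective.

First, $be_i$ and $b'e_j$ commute in $\Gamma$ whenever $q(b,b)\ne0$ and $q(b,b')=0$. Indeed, the orthogonal complement of $b$ contains a vector $b''$ with $q(b,b)q(b'',b'')<0$. For large $\lambda$, move (b) applies to both summands of $b'=(b'+\lambda b'')-\lambda b''$.

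Take a $q$-orthogonal basis $f_1,\dots,f_4$ with $q(f_l,f_l)=\epsilon_l=\pm1$. Let $\Gamma_l$ be the subgroup generated by all letters $rf_le_i$. These four subgroups generate $\Gamma$ and commute with one another. Fix $i<j$, and let $C_l(r,r')$ be the commutator of $rf_le_i$ and $r'f_le_j$. For $l\ne m$, the previous paragraph applies to $b=rf_l+xf_m$ and $b'=r'f_l+x'f_m$. It gives
\[C_l(r,r')\,C_m(x,x')=1\qquad\text{if }\ \epsilon_lrr'+\epsilon_mxx'=0,\quad x^2\ne r^2 .\]
So $C_l(r,r')$ lies in $\Gamma_l\cap\Gamma_m$, and is therefore central. The same identity shows that it depends only on the number $y=\epsilon_lrr'$; call it $z_{ij}(y)$. Being a central commutator, it is additive in $y$.

Consequently every element of $\Gamma$ can be written as
\[\prod_i(b^ie_i)\prod_{i<j}z_{ij}(y_{ij}).\]
If its value is trivial, then all $b^i$ vanish and $\sum y_{ij}e_i\wedge e_j=0$. So the element is trivial.

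To finish, realize the finitely many moves in successive annuli, and put zero in the remaining disc.
\end{proof}

\subsection{Removing a small defect}

A \emph{graded partition} of an open set $U$ is a locally finite family of closed rectangles $R=J\times I$, called cells, with the following properties. The intervals $J$ and $I$ are dyadic. The cells have disjoint interiors and union $U$. The heights, and the widths, of touching cells have ratio at most an absolute constant $C_0$.

Let $R^{(k)}$ be the union of the cells that can be reached from $R$ in at most $k$ steps between touching cells. There is a smooth partition of unity $\chi_R$, supported in concentric rectangles contained in $R^{(1)}$, with derivatives bounded in $R$-coordinates.

\begin{prop}\label{p:defect}
There are constants $\delta_*,C_*>0$ with the following property. Let the cells $S$ of a graded partition of $U$ carry numbers $0<\delta_S\le\delta_0\le\delta_*$. Let $X=(\Phi,\Psi)$ be a smooth pair with $|\Phi_{ss}|\le1-C_*\delta_0$. Suppose that for each $S$, in $S$-coordinates,
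\begin{equation}\label{e:small}
|\Phi_{tt}|\le1,\qquad|D^3\Phi|+|\mu(X)|+|D\mu(X)|\le\delta_S^6\qquad\text{on }S^{(10)} .
\end{equation}
Let $\delta_S^+$ be the largest $\delta_{S'}$ with $S'\subset S^{(10)}$. Then there are an a.e.\ flat $\tilde\Phi\in W^{2,\infty}_{loc}(U)$ with $|\tilde\Phi_{ss}|<1$ a.e., and a set $\cN$, such that in $S$-coordinates
\[\|\tilde\Phi-\Phi\|_{W^{2,\infty}(S)}\lesssim1,\qquad|D^2(\tilde\Phi-\Phi)|\lesssim\delta_S^+\ \text{ a.e. on }S\setminus\cN,\]
and every time slice of $S\cap\cN$ has length $O(\delta_S^+)$.
\end{prop}

\begin{proof}
\emph{Step 1. The layer $\cN$.} For $S=J\times I$ choose a smooth cutoff $\zeta_S(t)$, equal to $1$ on $J$ and supported within distance $|J|/(20C_0)$ of $J$. For each $x$ let $a_x(t)=\sum\delta_S|I|\zeta_S(t)$, summed over the cells whose left side lies on $s=x$. This defines an \emph{upright tube} $\{x<s<x+a_x(t)\}$.

Each cell also receives a \emph{sweeping tube}. In $S$-coordinates it is
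\[y(t)<s<y(t)+\delta_S\zeta(t),\qquad y=(1-\lambda)\delta_S+\lambda(1-\delta_S\zeta).\]
Here $\zeta\in C_c^\infty(0.2,0.8)$ is a cutoff equal to $1$ on $[0.3,0.7]$, and $\lambda(t)$ is smooth and increases from $0$ to $1$ on $[0.4,0.6]$. Thus the tube grows next to the left upright tube, crosses the cell, and shrinks next to the right one.

For small $\delta_*$ all the tubes are disjoint. Let $\cN$ be the interior of the closure of their union. Its slices have the required size.

We construct a scalar function $f\in W^{2,\infty}_{loc}$ such that, on each $S$ and in $S$-coordinates,
\begin{equation}\label{e:f}
f_{ss}=-1_{\cN}+O(\delta_S^+),\qquad\|f\|_{W^{2,\infty}}\lesssim1,\qquad|D^2f|\lesssim\delta_S^+\ \text{ off }\cN .
\end{equation}
Fix $\psi_0,\psi_1\in C_c^\infty(0,1)$ with $\int s^k\psi_l\,ds$ equal to $1$ for $k=l$ and to $0$ otherwise, $k,l\in\{0,1\}$. In $S$-coordinates put $m_k(t)=\int s^k\chi_S1_{\cN}\,ds$ and
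\[f_S(t,s)=\int_{-\infty}^s(s-s')\big(m_0\psi_0+m_1\psi_1-\chi_S1_{\cN}\big)(t,s')\,ds' .\]
The bracket has two vanishing moments, so $f_S$ is supported in $S^{(1)}$.

Only boundedly many tubes are involved. Each has the form $y<s<y+a$, where $y(t)$ is bounded in $C^2$ and $a(t)$ is bounded in $C^2$ by a constant times the largest nearby $\delta_{S'}$. Its contribution to $f_S$ is bounded in $W^{2,\infty}$ and is smooth off the boundary of the tube. Outside the tube this contribution, like the contribution to $m_k$, is $a(t)$ times a function bounded in $C^2$. Hence $f=\sum f_S$, summed in the original variables, satisfies \eqref{e:f}.

\emph{Step 2. Islands.} The set $S\setminus\overline\cN$ consists of an \emph{earlier part}, where $s>y+\delta_S\zeta$ and $t\le0.6$, and a \emph{later part}, where $s<y$ and $t\ge0.4$. Every horizontal side of a cell lies in a unique maximal such side. To a maximal side we attach an \emph{island} $K$: the closure of the union of the later parts of the cells just below it and the earlier parts of the cells just above it. The islands cover $U\setminus\cN$, and each lies within two steps of any of its cells.

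Distinct islands are separated. Indeed, the two parts of $S$ are at distance $\gtrsim\delta_S$. If a cell lies to the left of $S$, the upright tube separates it by $\delta_S$ from both parts of $S$. For touching cells lying one above the other, the facing parts belong to the same island, and the remaining combinations are at distance $\gtrsim1$. So we have:
\begin{equation}\label{e:sep}
\parbox{0.82\textwidth}{if two islands come within a small distance $\ell$ of each other near $S$, in $S$-coordinates, then $\delta_{S'}\lesssim\ell$ for one of the cells $S'$ containing the two nearby points.}
\end{equation}

Fix $z_K=(t_K,s_K)\in K$ and work in the coordinates of a cell containing it. Let $e_K$ be the direction of the longer of $\tau(z_K)$ and $\kappa(z_K)$, or any unit vector if both vanish. Let $r_Ke_K$ and $k_Ke_K$ be the projections of these two vectors on $e_K$. The projections change the vectors by $O(|\tau\wedge\kappa|^{1/2})$, and $|\tau\wedge\kappa|\lesssim|D\mu|$. Put
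\[u_K=\tfrac12r_K(s-s_K)^2+\tfrac12k_K(t-t_K)^2 .\]
Let $F_K$ be the frame whose first component has the same value, gradient and mixed derivative as $\Phi$ at $z_K$, and for which the second component of $F_K^{-1}X$ vanishes at $z_K$. For every cell $S$ with $z_K\in S^{(10)}$, Taylor's formula, \eqref{e:small} and $\vartheta(u_Ke_K)=0$ give
\begin{equation}\label{e:FK}
F_K^{-1}X=(u_Ke_K,0)+O(\delta_S^3)\qquad\text{in }C^2\times C^0\text{ on }S^{(10)} .
\end{equation}

Let $\Phi_K$ be the first component of $F_K((u_K+r_Kf)e_K,0)$, and put $\tilde\Phi=\Phi_K$ on $K$. This function is a.e.\ flat, and $\partial_s^2\Phi_K=(1+f_{ss})r_Ke_K$. For large $C_*$, \eqref{e:f} and \eqref{e:FK} give all the required bounds on the islands. It remains to define $\tilde\Phi$ in $\cN$, where $|\partial_s^2\Phi_K|\lesssim\delta_0$.

\emph{Step 3. Comparison of islands.} Let $b_{z,K}$ be the affine Taylor polynomial of $u_K+r_Kf$ at $z$, and put $F_{z,K}=F_K(b_{z,K}e_K,0)$. If $z,z_K,z_{K'}\in S^{(10)}$, then
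\begin{equation}\label{e:compare}
F_{z,K}^{-1}F_{z,K'}=O(\delta_S^3)\qquad\text{in $S$-coordinates},
\end{equation}
in the sense that all coefficients of both components are $O(\delta_S^3)$.

To see this, write $F_K^{-1}F_{K'}=(B,Z)$. By \eqref{e:FK}, up to errors $O(\delta_S^3)$,
\[B=u_Ke_K-u_{K'}e_{K'}\ \text{ in }C^2,\qquad Z=-\omega(B,u_{K'}e_{K'}).\]
Differentiating the first relation twice, we get $r_Ke_K=r_{K'}e_{K'}$, $k_Ke_K=k_{K'}e_{K'}$ and $B_{st}=0$, up to the same errors. So the first component in \eqref{e:compare}, which is $B+b_{z,K'}e_{K'}-b_{z,K}e_K$, is $O(\delta_S^3)$.

It also follows that the four vectors $r_Ke_K$, $k_Ke_K$, $r_{K'}e_{K'}$, $k_{K'}e_{K'}$ have pairwise wedge products $O(\delta_S^3)$. The functions $B$, $u_{K'}e_{K'}$, $b_{z,K}e_K$ and $b_{z,K'}e_{K'}$ are, up to $O(\delta_S^3)$, combinations of these vectors with bounded polynomial coefficients. Hence $Z$ and all the terms $\omega(\cdot,\cdot)$ in the second component are $O(\delta_S^3)$. This proves \eqref{e:compare}.

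\emph{Step 4. Whitney cells.} Let $\varepsilon$ be a small power of $2$, to be fixed below, and assume $\delta_*\le\varepsilon$. The constants in this step do not depend on $\varepsilon$.

Cut each $S$ in time into $1/\varepsilon$ equal rectangles, and subdivide these repeatedly into four. Among all the rectangles obtained, take the maximal ones $Q$ whose concentric triple lies in $\cN$. They form a graded partition of $\cN$, with a larger absolute constant. Indeed, if $Q'$ touched $Q$ and were much smaller, the triple of its parent would lie in the triple of $Q$. In the coordinates of the cell $S\supset Q$, such a $Q$ has some width $\ell\lesssim\delta_0$ and height $\varepsilon\ell$.

Call the corners of the Whitney cells \emph{vertices}. For each vertex $z$ choose a Whitney cell $Q_z$ with corner $z$, and an island $K(z)$ meeting the triple of the parent of $Q_z$. Put $F_z=F_{z,K(z)}$. We claim that for vertices $z,z'\in\partial Q$,
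\begin{equation}\label{e:lip}
F_z^{-1}F_{z'}=\big(O(\varepsilon),O(\varepsilon^2)\big)\qquad\text{in $Q$-coordinates}.
\end{equation}
Let $K=K(z)$ and $K'=K(z')$. In $Q$-coordinates, the $ss$, $st$ and $tt$ derivatives of $u_K+r_Kf$ on $Q$ are $O(\delta_0)$, $O(\varepsilon)$ and $O(\varepsilon^2)$. Hence
\[F_{z,K}^{-1}F_{z',K}=\big((b_{z',K}-b_{z,K})e_K,0\big)=(O(\varepsilon),0).\]
If $K'\ne K$, then \eqref{e:sep} provides a nearby cell $S'$ with $\delta_{S'}\lesssim\ell$. By \eqref{e:compare} and the scaling rules, in $Q$-coordinates
\[F_{z',K}^{-1}F_{z',K'}=\big(O(\delta_{S'}^3/\ell^2),\ O(\varepsilon\delta_{S'}^3/\ell^2)\big)=\big(O(\varepsilon),O(\varepsilon^2)\big).\]
Multiplying the two factors gives \eqref{e:lip}.

By \emph{$Q$-units} we mean $Q$-coordinates followed by the scaling $(\Phi/\varepsilon,\Psi/\varepsilon^2)$. Choose a frame $\hat F_z=(\hat B_z,\hat Z_z)$ which has integer coefficients in $Q_z$-units, and such that $F_z^{-1}\hat F_z$ is bounded in these units. This is done by rounding first the bilinear part and then the central constant.

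The units of touching Whitney cells are related by a finite list of changes of variables with dyadic rational coefficients. So for $z,z'\in\partial Q$, the frame $\hat F_z^{-1}\hat F_{z'}$ has, in $Q$-units, bounded coefficients with bounded denominators. It therefore belongs to a \emph{finite} set depending only on $d$.

\emph{Step 5. Filling.} The vertices cut the boundaries of the Whitney cells into edges $[z,z']$. Orient each edge, and express it and $\hat F_z^{-1}\hat F_{z'}$ in the units of one of the two adjacent cells. There are finitely many possibilities. For each of them fix, once and for all, a word with this value and cutoffs $\chi_j$ that pass from $0$ to $1$ on successive disjoint intervals inside the edge. Near the edge put
\[\tilde\Phi=\hat B_z+\sum\chi_jb^je_{i_j} .\]
This equals $\hat B_z$ near $z$ and $\hat B_{z'}$ near $z'$. Read backwards, the edge carries the inverse word.

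The word read around $\partial Q$ from a corner $z$ has trivial value, because the product of the frames telescopes. So Lemma \ref{l:fill} extends $\tilde\Phi-\hat B_z$ to an a.e.\ flat function on $Q$. In $Q$-units only finitely many boundary problems occur, and we fix one filling for each. Thus
\[\|\tilde\Phi-\hat B_z\|_{W^{2,\infty}(Q)}+\|\tilde\Phi-\Phi_{K(z)}\|_{W^{2,\infty}(Q)}\le C_1\varepsilon\qquad\text{in $Q$-coordinates},\]
with $C_1$ independent of $\varepsilon$. Fix $\varepsilon\le1/(2C_1)$. Then $|\tilde\Phi_{ss}|\le\frac12$ in $\cN$.

In $S$-coordinates, $\tilde\Phi-\Phi_{K(z)}$ and its first and second derivatives are $O(\ell^2)$, $O(\ell)$ and $O(1)$ on $Q$. Near a given point of an island $K$ all Whitney cells have $K(z)=K$, and $\ell$ is comparable to the distance to $K$. Hence $\tilde\Phi\in W^{2,\infty}_{loc}(U)$, and $\|\tilde\Phi-\Phi\|_{W^{2,\infty}(S)}\lesssim1$.
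\end{proof}

\subsection{Flattening with control of the energy}

\begin{prop}\label{p:flat}
Let $\Phi$ be a relaxed motion satisfying \eqref{e:slack} for $t$ in a neighbourhood of $[T,T']$. Suppose that $\int_0^1W(\Phi)\,ds\le\Lambda(t)-m$ for a.e.\ $t\in[T,T']$, where $\Lambda$ is continuous and $m>0$.

Then almost all of $(T,T')$ is covered by disjoint intervals $[t_1,t_2]$ with the following property. On $U=(t_1,t_2)\times(0,1)$ there is an a.e.\ flat $\tilde\Phi\in\Phi+W^{2,1}_0(U)$ such that, almost everywhere,
\[|\tilde\Phi_{ss}|<1,\qquad|\tilde\Phi_{st}|^2+|\tilde\Phi_{tt}|\le H(s),\qquad\int_0^1W(\tilde\Phi)\,ds\le\Lambda(t)-\frac m2 .\]
The norm $\|H\|_{L^1}$ is bounded independently of the interval.
\end{prop}

\begin{proof}
We may assume $c\ge1$. Complete $\Phi$ to an exact pair $X$. Constants depending also on $\delta$ are denoted by $C_\delta$.

Call a time $t$ \emph{regular} if the energy hypothesis holds at $t$, if $v(t,\cdot)=\partial_s\Phi_t(t,\cdot)$, and if $(t,s)$ is a Lebesgue point of $(\tau,v,\kappa)$ for a.e.\ $s$, in the $L^2$ sense for $v$. Almost every time is regular. Let $t_1<t_2$ be regular and close to each other.

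\emph{Step 1. The partition.} For an interval $I\subset[0,1]$ let $c_I$ be the supremum of the means of $c$ over subintervals of $[0,1]$ containing $I$. Then $1\le c_I\le\inf_I\cM c$, and
\[c_{I'}\le c_I\le\frac{|I'|}{|I|}\,c_{I'}\qquad\text{for }I\subset I' .\]
Let $h(I)$ be the largest power of $2$ not exceeding $|I|/c_I$. Halving $I$ divides $h(I)$ by $2$ or $4$. Nearby intervals of comparable length have comparable $h$.

The dyadic rectangles $J\times I$ with $|J|=h(I)$ form a nested family. Our cells are the maximal ones that lie in $U$ and satisfy
\[|I|\le\dist(I,\{0,1\}),\qquad|J|\le\dist(J,\{t_1,t_2\}).\]
They form a graded partition of $U$: if a cell touched a much wider cell, its parent would also satisfy both inequalities.

Call a cell \emph{lateral} if $\dist(J,\{t_1,t_2\})>8|J|$. By maximality, a lateral cell has $\dist(I,\{0,1\})\le4|I|$. If $t_2-t_1$ is small, all cells are narrow, so the lateral ones lie close to $s=0$ or $s=1$.

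Let $R^\sharp$ be the dilate of $R$ by a large absolute factor, intersected with $\{0<s<1\}$. We choose the factor so that $R^\sharp$ contains $R^{(3)}$. For non-lateral $R$ we also require that $R^\sharp$ reach the time $t_i$ whenever $J$ contains a time whose nearest endpoint is $t_i$.

\emph{Step 2. Frames.} In $R$-coordinates we have $|\Phi_{tt}|\le\tilde c(s)^2$, where $\int\tilde c\,ds\lesssim1$ over $R^\sharp$. We claim that there is a frame $F_R=(B_R,Z_R)$ such that $(\phi,\Upsilon)=F_R^{-1}X$ satisfies
\begin{equation}\label{e:frame}
|\phi|+|\phi_s|+|\Upsilon|\lesssim1,\qquad|\phi_t|\lesssim1+\tilde c(s)\qquad\text{on }R^\sharp .
\end{equation}

Choose typical points $s_1\in(0,\frac13)$ and $s_2\in(\frac23,1)$ with $\tilde c(s_i)\lesssim1$. Let $B_R$ interpolate $\Phi$ on $\{0,1\}\times\{s_1,s_2\}$. Then $\phi$ is bounded on the two lines $s=s_i$. Since $|\phi_{ss}|\le1$, both $\phi$ and $\phi_s$ are bounded on $R^\sharp$. Landau's inequality gives the bound on $\phi_t$. Next,
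\[\Upsilon_s=\phi_t\wedge\phi_{ss},\qquad(\Upsilon-\phi_t\wedge\phi_s)_t=\phi_s\wedge\phi_{tt} .\]
Use the second identity on the line $s=s_1$, and the first at each fixed time. They show that $\Upsilon$ has bounded oscillation. Adjusting the central constant gives \eqref{e:frame}.

Comparing with a line within distance $|t-t'|^{1/2}$ on which $\tilde c\lesssim|t-t'|^{-1/2}$, we also get
\begin{equation}\label{e:holder}
|\phi(t,s)-\phi(t',s)|\lesssim|t-t'|^{1/2} .
\end{equation}
By \eqref{e:action} and \eqref{e:frame}, $F_R^{-1}F_{R'}$ is bounded in $R$-coordinates when $R$ and $R'$ touch.

Let $V_R=\partial_{st}B_R$ in the original variables. Put $\mathfrak m_i=\cM c+\cM|v(t_i,\cdot)|$ and
\[H_i(s)=\Big(\mathfrak m_i(s)+\int_s^1\frac{\mathfrak m_i(x)}x\,dx+\int_0^s\frac{\mathfrak m_i(x)}{1-x}\,dx\Big)^2 .\]
By Hardy's inequality, $\|H_i\|_{L^1}\lesssim\|c\|^2+\max\Lambda$. If $J$ contains a time $t$ whose nearest endpoint is $t_i$, then
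\begin{equation}\label{e:V}
c_I^2+|V_R|^2\lesssim H_i(s)\qquad\text{for }s\in I .
\end{equation}

Indeed, let $R$ be non-lateral. Test $v(t_i,\cdot)-V_R=\phi_{st}(t_i,\cdot)$ against a bump function on $I$, integrate by parts, and use \eqref{e:frame}. This gives $|V_R|\lesssim\inf_I\mathfrak m_i$.

Now let $R$ be lateral, say near $s=0$. Move to the right along the slice at time $t$ until the first non-lateral cell is reached. Passing to a cell $R'=J'\times I'$ changes $V$ by $O(c_{I'})$. Every cell met has $\dist(I',0)\lesssim|I'|$, so $\inf_{I'}\mathfrak m_i\lesssim\int_{I'}\mathfrak m_i\,dx/x$. Summing along the way proves \eqref{e:V}.

\emph{Step 3. A smooth pair.} Let $L=C/\delta$ with $C$ large, and let $0<\gamma\le L^{-2}$. Call $R$ \emph{good} if there is an exact pair $X_R=(\Phi_R,\Psi_R)$ with these properties: $\Phi_R$ is a quadratic polynomial, $|\partial_s^2\Phi_R|\le1-\delta$, and the difference $(\psi,\Xi)=F_R^{-1}X-F_R^{-1}X_R$ satisfies, in $R$-coordinates on $R^\sharp$,
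\[\|\psi\|_\infty+\|\psi_s\|_\infty+\|\Xi\|_{L^1}\le\gamma .\]
For each good cell fix such a pair.

For every other cell put $X_R=(\Phi_R,\Psi_R)=F_R(\varrho*\phi,0)$. Here $\varrho\ge0$ is a product of even mollifiers, of radius $L^{-4}$ in $t$ and $L^{-1}$ in $s$. By \eqref{e:holder} and Landau's inequality, in both cases we have on the support of $\chi_R$
\[|\Phi_R-\Phi|\lesssim L^{-2},\qquad|\partial_s(\Phi_R-\Phi)|\lesssim L^{-1},\qquad|\partial_s^2\Phi_R|\le1-\delta .\]

Define $X^1=(\Phi^1,\Psi^1)$ by
\[\Phi^1=\sum\chi_R\Phi_R,\qquad\Psi^1=\sum\chi_R\big(\Psi_R+\partial_t\Phi_R\wedge\partial_s(\Phi^1-\Phi_R)\big).\]
The extra term makes this operation commute with the action \eqref{e:action}. So we may estimate $X^1$ in any frame. We obtain
\[|\Phi^1_{ss}|\le1-\delta+CL^{-1}\le1-\delta/2 ,\]
and in $R$-coordinates
\begin{equation}\label{e:X1}
\|F_R^{-1}X^1\|_{C^3(R^{(1)})}\le C_\delta .
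\end{equation}
If all cells in $R^{(2)}$ are good, then their pairs $F_R^{-1}X_{R'}$ are polynomials of degree at most two which differ by $O(\gamma)$. In that case
\begin{equation}\label{e:X1good}
\|F_R^{-1}X^1-F_R^{-1}X_R\|_{C^3(R^{(1)})}\lesssim\gamma .
\end{equation}

\emph{Step 4. Removal of the defect.} Let $A\ge M$ be powers of $2$. Cut each $R$ into congruent cells $S$, with $M$ pieces in $s$ and $MA$ pieces in $t$. Passing from $R$-coordinates to $S$-coordinates multiplies $\Phi^1_{tt}$ by $A^{-2}$. It multiplies $D^3\Phi^1$ by at most $1/M$, and $\mu$ and $D\mu$ by at most $M/A$.

Put $\delta_0=\min\{\delta_*,\delta/(2C_*)\}$. By \eqref{e:X1} we can fix $M$ and then $A$, depending only on $\delta$, so that $S^{(10)}\subset R^{(1)}$ and \eqref{e:small} holds with $\delta_S=\delta_0$.

Let $0<\delta'\le\delta_0$, and take $\gamma$ much smaller than $(\delta')^6$. For $S\subset R$ put $\delta_S=\delta'$ if all cells in $R^{(2)}$ are good, and $\delta_S=\delta_0$ otherwise. By \eqref{e:X1good}, \eqref{e:small} still holds. Proposition \ref{p:defect}, applied to $X^1$, yields $\tilde\Phi$ and $\cN$.

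In $R$-coordinates, $\|\tilde\Phi-B_R\|_{W^{2,\infty}(R)}\le C_\delta$, with a constant independent of $\delta'$ and $\gamma$. In the original variables this gives
\begin{equation}\label{e:crude}
|\tilde\Phi_{st}|^2+|\tilde\Phi_{tt}|\le C_\delta\big(c_I^2+|V_R|^2\big)\qquad\text{on }R .
\end{equation}
By \eqref{e:V} we may take $H=C_\delta(H_1+H_2)$. Moreover, \eqref{e:frame} shows that
\[\big\|D^2\big(\chi_R(\tilde\Phi-\Phi)\big)\big\|_{L^1}\le\int\chi_R|D^2(\tilde\Phi-\Phi)|+C_\delta c_I^2|R| .\]
These bounds are summable, since $\sum c_I^2|R|\le(t_2-t_1)\|\cM c\|^2$. Hence $\tilde\Phi-\Phi\in W^{2,1}_0(U)$.

\emph{Step 5. Energy on a slice.} Let $t$ be at least as close to $t_1$ as to $t_2$; the other case is symmetric. By Egorov's theorem there are compact sets $D\subset(0,1)$, with complement of arbitrarily small measure, on which $\cM c$ is bounded and the Lebesgue point convergence at $(t_1,s)$ is uniform. Fix such a set.

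Let $R'=J'\times I'$ be within three steps of a cell meeting the slice, and let $s'\in I'\cap D$. We claim that if $t_2-t_1$ is small enough, depending on $t_1$, $D$ and $\gamma$, then $R'$ is good, and its quadratic polynomial can be taken with Hessian $D^2\Phi(t_1,s')$.

Since $c_{I'}\le\sup_D\cM c$, the two sides of $R'$ are comparable. So $I'$ is short, and $R'$ is not lateral. Consequently $(R')^\sharp$ lies in a square of comparable area centred at $(t_1,s')$. The quadratic polynomials with this Hessian are relaxed motions, with $|\tau|\le1-\delta$.

Choose the affine part of the polynomial by Poincar\'e's inequality. Then the difference $\psi$ is as small as we like in $W^{2,1}$, and $\nabla\psi_s$ is small in $L^2$. As $W^{2,1}\subset C^0\cap H^1$ in two variables, $\psi$ is uniformly small and $\psi_t$ is small in $L^2$. By Landau's inequality $\psi_s$ is uniformly small. Therefore $d\Xi=\vartheta(\phi)-\vartheta(\phi-\psi)$ is small in $L^1$. Poincar\'e's inequality makes $\Xi$ small in $L^1$ after adding a constant. The claim follows.

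Call a cell $R=J\times I$ of the slice \emph{quiet} if the $s$-interval of every cell in $R^{(3)}$ meets $D$. The intervals of the other cells lie in the set
\[D'=\{\cM1_{(0,1)\setminus D}>1/C\},\qquad|D'|\lesssim1-|D| .\]
By \eqref{e:V} and \eqref{e:crude}, they contribute at most $C_\delta\int_{D'}H_1$ to $\int W(\tilde\Phi)\,ds$.

In a quiet cell we have $\delta_S^+=\delta'$ for all $S\subset R$. For any $s'\in I\cap D$, the Hessian of $\Phi_R$ differs from $D^2\Phi(t_1,s')$ by $O(\gamma)$ in $R$-coordinates, since both polynomials are $\gamma$-close to $\Phi$. Thus, by \eqref{e:X1good} and Proposition \ref{p:defect},
\[W(\tilde\Phi)\le W(\Phi)(t_1,s')+C_\delta\delta'\big(c_I^2+|V_R|^2\big)\qquad\text{on }R\setminus\cN .\]
The set $\cN$ occupies a fraction $O(\delta')$ of the slice of $R$, and there we use \eqref{e:crude}.

Choose $s'$ so that $W(\Phi)(t_1,s')$ does not exceed the mean of $W(\Phi)(t_1,\cdot)$ over $I\cap D$. If this set is null, any $s'$ will do. In either case $W(\Phi)(t_1,s')\lesssim c_I^2+|V_R|^2$, because $\Phi_R-B_R$ is bounded in $R$-coordinates. Summing over the slice, we obtain
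\[\int_0^1W(\tilde\Phi)(t,s)\,ds\le\int_0^1W(\Phi)(t_1,s)\,ds+C_\delta\delta'\|H_1\|_{L^1}+C_\delta\int_{D'\cup((0,1)\setminus D)}H_1 .\]

\emph{Step 6. Choice of the parameters.} Fix $\delta'$, independently of $t_1$ and $t_2$, so that the middle term is at most $m/8$. Then fix $\gamma$. For each regular time choose $D$ so that the last term is at most $m/8$. Recall also that $\Lambda$ is uniformly continuous.

Each regular time $t$ thus receives a number $r(t)>0$, such that the conclusion holds on $[t_1,t_2]$ whenever both endpoints are regular and $t_2-t_1<\min\{r(t_1),r(t_2)\}$. All but countably many points of each set $\{r>1/k\}$ are limits from the right of points of the same set. So the admissible intervals cover almost all of $(T,T')$ in the sense of Vitali. Vitali's covering theorem completes the proof.
\end{proof}

\section{Existence of the weak solution}

\subsection{Folding}

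Let $U=(t_1,t_2)\times(0,1)$ and $\Lambda\in C([t_1,t_2])$. Call $\Phi\in W^{2,1}(U)$ \emph{strict} if it is a.e.\ flat, $|\tau|<1$ a.e., $W(\Phi)$ is bounded by an integrable function of $s$, and
\[w(t):=\int_0^1W(\Phi)\,ds<\Lambda(t)\qquad\text{for a.e. }t .\]

\begin{prop}\label{p:fold}
For every strict $\Phi$ there is $\Phi^\infty\in\Phi+W^{2,1}_0(U)$ whose second derivatives satisfy, almost everywhere,
\[|\tau|=1,\qquad\kappa=|\kappa|\tau,\qquad\int_0^1|v|^2\,ds=\Lambda(t).\]
Moreover $\|D^2(\Phi^\infty-\Phi)\|_{L^1}\le C\int_{t_1}^{t_2}(1+\Lambda)\,dt$.
\end{prop}

\begin{proof}
Define the gap
\[\Delta(\Phi)=\int_U(1-|\tau|^2)+\int_{t_1}^{t_2}\Big(\Lambda-\int_0^1|v|^2\,ds\Big)dt\ \ge\ \int_U(|\kappa|-\kappa\cdot\tau).\]
We show that for every $\epsilon>0$ there is a strict $\Phi'\in\Phi+C_c^\infty(U)$ with $\Delta(\Phi')\le\epsilon$ and
\begin{equation}\label{e:incr}
\|\tau'-\tau\|_{L^1}+\|\kappa'-\kappa\|_{L^1}+\|v'-v\|_{L^2}^2\le3\Delta(\Phi)+\epsilon .
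\end{equation}

Let $\mathcal O$ be the open set of full measure where $\Phi$ is flat and $|\tau|<1$. By dominated convergence, the restriction of $w$ to a suitable set of times of full measure is continuous. Hence there are finitely many disjoint intervals $J_i$, nearly exhausting $(t_1,t_2)$, and numbers
\[0<\lambda_i<\operatorname*{ess\,inf}_{J_i}(\Lambda-w),\]
such that $\sum\lambda_i|J_i|$ is as close as we like to $\int(\Lambda-w)$. Nearly exhaust each $J_i\times(0,1)$ by finitely many disjoint closed rectangles $Q\subset\mathcal O$. We take them so small that on each of them $\Phi=B+ue$ and $D^2\Phi$ is nearly constant.

Let $(re,v_0,ke)$ be the value of $(\tau,v,\kappa)$ at the centre of $Q$. Define $\nu>0$ by
\[\nu^2(1-r^2)=|k|-kr+\lambda_i ,\]
and consider the line of states
\[(\tau,v,\kappa)(y)=\big((r+y)e,\ v_0-\nu ye,\ (k+\nu^2y)e\big).\]
At $y_\pm=\pm1-r$ we have $\tau=\pm e$. The choice of $\nu$ gives $\pm(k+\nu^2y_\pm)\ge0$, so $W=|v|^2$ at both points.

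Let $y$ take the values $y_\pm$ with weights $(1\pm r)/2$. Then $y$ has mean zero, and both $|y|$ and $y^2$ have mean $1-r^2$. So the mean of $|v|^2$ is
\[|v_0|^2+\nu^2(1-r^2)=W|_{y=0}+\lambda_i .\]
Along the line, $W$ equals $|k+\nu^2y|$ plus an affine function, so it is convex. Therefore \emph{every} distribution on $[y_-,y_+]$ with mean zero gives $W$ a mean of at most $W|_{y=0}+\lambda_i$.

On $Q$ add to $\Phi$ the function
\[\zeta(t,s)\,n^{-2}G\big(n(s-\nu t)\big)\,e .\]
Here $\zeta\in C_c^\infty(Q)$ is a cutoff equal to $1$ on most of $Q$. The function $G$ is smooth and periodic, and $G''$ takes values in $(1-\epsilon')[y_-,y_+]$ and has nearly the two-point distribution above. We choose $\epsilon'$ small first, then the size of the rectangles, then $G$ and $\zeta$, and finally $n$ large.

The second derivatives of $\Phi$ change by $\zeta G''\cdot(1,-\nu,\nu^2)e+O(1/n)$. So $|\tau'|<1$ on $Q$. As $n\to\infty$, integrals over time slices converge, uniformly in $t$, to the corresponding averages over the period of $G$. By the convexity just noted, $\int W(\Phi')\,ds$ exceeds $w(t)+\lambda_i$ on $J_i$ by an arbitrarily small amount at most. Hence $\Phi'$ is strict.

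On the other hand, $\int_U(1-|\tau'|^2)$ is arbitrarily small. Also $\int_U|v'|^2$ is arbitrarily close to $\int w+\sum\lambda_i|J_i|$, and so to $\int\Lambda$. Thus $\Delta(\Phi')\le\epsilon$. On $Q$, the means of the three integrands in \eqref{e:incr} are close to $1-r^2$, $|k|-kr+\lambda_i$ and $|k|-kr+\lambda_i$. This proves \eqref{e:incr}.

Iterate with $\epsilon=4^{-j}(t_2-t_1)$. The sequence converges in $W^{2,1}$, the velocities converge in $L^2$, and the gaps tend to zero. The limit therefore has $|\tau|=1$ and $|\kappa|=\kappa\cdot\tau$. It satisfies $\int|v|^2ds\le\Lambda$, with equality after integration in time, and hence for a.e.\ $t$. The norm bound follows from \eqref{e:incr} and $\Delta(\Phi)\le\int(1+\Lambda)$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $\alpha\in\cL$, $\beta\in L^2(0,1;\R^d)$ and $g\in\R^d$. Let $E:[0,\infty)\to\R$ be continuous, with
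\[\inf_{t\ge t_0}E(t)>E_*\qquad\text{for every }t_0>0 .\]
Then \eqref{e:pde}, \eqref{e:ibc} has a global weak solution such that
\[E_\eta(t)=E(t)\qquad\text{for a.e. }t>0 .\]
Its initial impulse is $P_*$, which vanishes if and only if $\beta\in T(\alpha)$. If $E(0)=E_*$, then $\eta_t(t)\to\beta_*$ strongly in $L^2$ as $t\downarrow0$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:slack} to $(\alpha,\beta_*)$ with
\[\theta(t)=\min\Big\{1,\ t,\ \inf_{t'\ge t}E(t')-E_*\Big\},\]
and call the resulting potential $\Phi^0$. The function
\[\Lambda(t)=2E(t)-2g\cdot(t\Phi^0_t-\Phi^0)(t,1)\]
is continuous. By \eqref{e:slackE}, $\int W(\Phi^0)\,ds\le\Lambda(t)-\theta(t)$ for a.e.\ $t$.

On each interval $[2^k,2^{k+1}]$, $k\in\mathbb Z$, apply Proposition \ref{p:flat} with $m=\theta(2^k)$. On each resulting strip $U$ the function $\tilde\Phi$ is strict, and Proposition \ref{p:fold} gives $\Phi^\infty\in\Phi^0+W^{2,1}_0(U)$. Moreover,
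\[\|D^2(\Phi^\infty-\Phi^0)\|_{L^1(U)}\le C_k(t_2-t_1).\]
So these corrections, extended by zero, can be summed in $W^{2,1}$ on compact time intervals in $(0,\infty)$. Let $\Phi$ be $\Phi^0$ plus their sum.

The functions $\Phi$ and $\Phi^0$ have the same traces, together with their gradients, on $s=0$, on $s=1$, and on the ends of all the strips. Put $\eta=\Phi_s+gt^2/2$ and $\sigma=|\Phi_{tt}|$. Since the strips cover almost all of $\Omega$, we have $|\eta_s|=1$ and $\Phi_{tt}=\sigma\eta_s$ a.e. Also $\eta(t,1)=0$, and \eqref{e:EPhi} gives $E_\eta=E$ a.e. In particular $\eta_t$ is bounded in $L^2$ on bounded time intervals.

The virial identity \eqref{e:virial} now bounds $\int_t^T\!\int\sigma$ uniformly as $t\downarrow0$. So $\sigma$ is integrable up to $t=0$, and $\eta_t$ has a weak limit there. The ends of the strips accumulate at $0$. Hence this limit is $\beta_*$, and $\eta(0)=\alpha$.

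Multiply $\Phi_{tt}=\sigma\eta_s$ by $\varphi_s$ and integrate by parts. We obtain \eqref{e:weak} with initial velocity $\beta_*$ and no impulse. This is the same as \eqref{e:weak} with $\beta$ and $P_*$, and $P_*$ is an admissible impulse by Lemma \ref{l:impulse}.

Finally, weak continuity gives $E_\eta(t)\le E(t)$ for all $t>0$. If $E(0)=E_*$, then $\limsup_{t\downarrow0}\|\eta_t(t)\|\le\|\beta_*\|$, and the convergence is strong.
\end{proof}

\begin{rem}
Theorem \ref{t:main} contains \cite[Theorem 5.1]{SV}. Take $E\equiv E_*+1$. In the notation of that paper, let $\nu$ be the Dirac mass at $(\eta_t,(1+\sqrt\sigma)\eta_s)$, let $\lambda=\delta_{t=0}\otimes|P_*|\,ds$, and let $\nu^\infty$ be the Dirac mass at $(0,P_*/|P_*|)$. The energy-tension bound follows from \eqref{e:virial}. By Lemma \ref{l:impulse}, the impulse at $t=0$ is present only when no weak solution can do without one.
\end{rem}

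\subsection{Optimality}

By Lemma \ref{l:impulse}, no weak solution starts below the level $E_*$. We now show that the strict inequality in Theorem \ref{t:main} cannot be relaxed.

\begin{prop}\label{p:sharp}
Let $g=0$, and let $\alpha,\beta\in C^1([0,1])$ vanish at $s=1$ and satisfy $|\alpha_s|=1$ and $\alpha_s\cdot\beta_s<0$ on $[0,1]$. Then $E_*=\frac12\|\beta\|^2$. For no $T>0$ is there a weak solution with $E_\eta\le E_*$ a.e.\ on $(0,T)$.
\end{prop}

An example is $\alpha=(s-1)e_1$, $\beta=-\alpha$.

\begin{proof}
For small $t>0$ we have $|\alpha_s+t\beta_s|<1$. So $\beta\in T(\alpha)$, which gives the value of $E_*$.

Suppose that such a solution exists. Its initial impulse satisfies
\[\|\beta+P_s\|\le\|\beta\|,\qquad\langle P_s,\beta\rangle=-\int|P|\,\alpha_s\cdot\beta_s\ge0 .\]
Hence $P=0$.

There is $C$ such that, for all unit vectors $e$, all $s$ and all small $t$,
\begin{equation}\label{e:cone}
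e\cdot\beta_s\le C\big(1-e\cdot(\alpha_s+t\beta_s)\big).
\end{equation}
This is clear if $e\cdot\beta_s\le0$. If $e\cdot\beta_s\ge0$, then $1-e\cdot\alpha_s$ is bounded below by a positive constant, by compactness, and \eqref{e:cone} follows again.

Put $\xi=\eta-\alpha-t\beta$. The energy inequality, and \eqref{e:weak} tested with $\beta$, give
\[\|\xi_t\|^2\le2\|\beta\|^2-2\langle\eta_t,\beta\rangle=2\int_0^t\!\!\int_0^1\sigma\,\eta_s\cdot\beta_s .\]
Testing with $\xi$ gives
\[\int_0^t\!\!\int_0^1\sigma\big(1-\eta_s\cdot(\alpha_s+t'\beta_s)\big)\,ds\,dt'=\int_0^t\|\xi_t\|^2-\langle\xi,\xi_t\rangle .\]
Combine these two relations using \eqref{e:cone}, and note that $\|\xi\|^2\le t\int_0^t\|\xi_t\|^2$. Young's inequality yields $\|\xi_t\|^2\le C\int_0^t\|\xi_t\|^2$ for small $t$. So $\xi=0$ and $|\eta_s|<1$ for small $t>0$, a contradiction.
\end{proof}

\subsection{Examples}

Taking $E$ constant in Theorem \ref{t:main}, we see that every datum has weak solutions which conserve the energy for $t>0$, at any level above $E_*$. If $\beta\notin T(\alpha)$, then $E_*$ is smaller than the initial energy. In that case the initial energy itself can be conserved.

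Solutions which conserve the initial energy and have no impulse exist for a dense set of data in $\cL\times L^2$, with the uniform norm on $\cL$. Indeed, given $(\alpha,\beta)$ and $\epsilon\in(0,1)$, note that $T((1-\epsilon)\alpha)=L^2$. Apply the theorem to $((1-\epsilon)\alpha,\beta)$ with $E\equiv E_*+\epsilon$, and restart the solution at a small time $t_0$ at which $E_\eta(t_0)=E$. As $t_0\downarrow0$ along such times, $\eta(t_0)\to(1-\epsilon)\alpha$ uniformly and $\|\eta_t(t_0)-\beta\|^2\to2\epsilon$.

Finally, consider the two examples of \cite[Section 5.2]{SV}: the chain released from the upright position, and the folded chain released with its two ends together. In both, $\beta=0\in T(\alpha)$, so $E_*$ is the initial energy. For every $\epsilon>0$, Theorem \ref{t:main} gives a global weak solution with non-negative integrable tension and no impulse. It attains the initial velocity strongly and has energy $E_*+\epsilon e^{-1/t}$.

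\end{document}
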